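\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\Sym}{\mathbb R^{N\times N}_{\rm sym}}
\newcommand{\cH}{\mathcal H^{N-1}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Id}{{\rm Id}}
\newcommand{\de}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
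\newtheorem{remark}[definition]{Remark}

\begin{document}

\title[Linearization of structured deformations]{Linearization of structured deformations\\ without second gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedrich, Matias, and Zappale derived a linear theory of structured deformations from frame-indifferent bulk-surface energies, with the help of strong second-gradient terms. We remove these terms, in every dimension. The $\Gamma$-limit stays the same if and only if the surface energy is isotropic. Otherwise, finite rotations in thin layers make compression cheaper, and we identify the resulting energy. We also determine all weights of the second-gradient terms for which the original limit is valid. Finally, for superlinear bulk energies, we extend the underlying relaxation formula, Cantor part included, to inhomogeneous materials.
\end{abstract}

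\maketitle

\section{Introduction}

The aim of this paper is to pass from finite to linearized elasticity for structured deformations without higher-order terms in the energy. A structured deformation, in the sense of Del Piero and Owen \cite{DPO}, is a pair $(g,G)$. The field $g$ describes the macroscopic motion of a body, and $G$ records the part of the strain that is not caused by microscopic slips and separations. Choksi and Fonseca \cite{CF} assigned an energy to such pairs by relaxing a bulk-surface functional on $SBV$. \v Silhav\'y \cite{Sil} showed that a purely interfacial energy relaxes to its subadditive envelope.

Friedrich, Matias, and Zappale \cite{FMZ} carried the theory over to $BD$. They represent the relaxed energy as an integral, and identify its Cantor part when the densities do not depend on the material point. They then obtain this energy, which we call $I_{\rm lin}$, as the small-strain limit of
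\begin{equation}\label{energy}
\begin{split}
F_\delta(y)={}&\frac1{\delta^2}\int_\Omega V(\nabla y)\de x+\frac1\delta\int_{J_y}\psi([y],\nu_y)\de\cH\\
&+\kappa_\delta^2\int_\Omega|\nabla^2y|^2\de x+\kappa_\delta\int_{J_{\nabla y}}\Psi([\nabla y],\nu_{\nabla y})\de\cH,
\end{split}
\end{equation}
where $\psi(\lambda,\nu)=|\lambda|\varphi(\nu)$. Their result \cite[Theorem 2.15]{FMZ} requires
\[
\kappa_\delta=\delta^{-\beta},\qquad \max\Big\{\frac23,\frac{N-1}N\Big\}<\beta<1 .
\]
The second line of \eqref{energy} serves to control rotations. It is not needed in pure elasticity \cite{DNP}. For Griffith energies it can be avoided in the plane \cite{Fr17}, and such terms were used in \cite{Fr20} to treat all dimensions. The relaxation theory has since been extended to more general surface densities \cite{DF} and differential operators \cite{DZ}. We are not aware of later work on the linearization.

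Our main result, Theorem \ref{thm:gamma}, gives the $\Gamma$-limit for $\kappa_\delta=0$ in every dimension $N\geq2$. This limit is $I_{\rm lin}$ if and only if $\varphi$ is constant. The difference comes from sets of volume of order $\delta$, on which rotations of order one have bounded cost and contribute to the limiting strain. We also show that \eqref{energy} converges to $I_{\rm lin}$ \emph{exactly} when $\delta\kappa_\delta\to0$ and either $\kappa_\delta\to\infty$ or $\varphi$ is constant (Corollary \ref{cor:sharp}). For power weights, the optimal range is therefore $\beta<1$ in the isotropic case and $0<\beta<1$ otherwise. In addition, Theorem \ref{thm:relax} identifies the whole singular part of the relaxed energy for inhomogeneous materials with superlinear growth.

Two points are left open. When $\delta\kappa_\delta\not\to0$, or when $\kappa_\delta$ has a finite positive limit and $\varphi$ is not constant, we prove that the limit is not $I_{\rm lin}$, but we do not compute it. Moreover, the new density is explicit for $N=2$ and for constant $\varphi$, but in general we only have a cell formula.

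The difficulty lies in the lower bound. Geometric rigidity \cite{FJM} fails in $L^1$ \cite{CFM}, and even for constant $\varphi$ convexity gives no bound under uniform compression. We first superpose many translated copies of a deformation, which reduces the bound to a periodic cell problem near the identity. We then prove that this problem is governed by its values on rank-one matrices (Theorem \ref{thm:rankone}), so that thin layers are the only new mechanism. The last step of that proof uses ellipticity outside the wave cone and a weak-type multiplier estimate, an idea of De Philippis and Rindler \cite{DPR}. The principle that concentrations split into wave-cone pieces is Bouchitt\'e's vanishing mass conjecture, recently treated by Gennaioli and Rindler \cite{GR}. We do not use their result.

Section \ref{sec:results} contains the statements. The relaxation formula is proved in Section \ref{sec:relax}, the cell problem is studied in Section \ref{sec:cell}, and the linearization results are proved in Section \ref{sec:lin}. Appendix \ref{app} lists the classical tools that we quote. Our notation is as follows.
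\begin{itemize}
\item $\Omega\subset\R^N$, $N\geq2$, is a bounded Lipschitz domain, $\T=\R^N/\mathbb Z^N$, and $|A|$ is the Lebesgue measure of a set $A$.
\item Matrices carry the Frobenius product $A:B$ and norm $|A|$. We write $a\odot b=\sym(a\otimes b)$. The fractional part of $s\in\R$ is $\langle s\rangle$.
\item For $BV$ and $BD$ we follow \cite{AFP,Tem}. In particular, $Eu=\cE u+E^su$ is the Lebesgue decomposition of the symmetric gradient. Integrable functions are identified with measures.
\item If $\Theta(x,\cdot)$ is positively $1$-homogeneous and $\gamma$ is a measure, then $\Theta(\gamma)$ denotes the measure $\Theta\big(x,\frac{{\rm d}\gamma}{{\rm d}|\gamma|}\big)|\gamma|$.
\item $StBD^p(\Omega)=BD(\Omega)\times L^p(\Omega;\Sym)$. The space $SBV^2_2$ consists of all $y$ such that $y$ and $\nabla y$ lie in $SBV^2$.
\item The constants $c,C>0$ may vary from line to line.
\end{itemize}

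\section{Setting and main results}\label{sec:results}

\subsection{Relaxation}

By a \emph{surface density} we mean a continuous function $h\colon\overline\Omega\times\R^N\times\Sph\to[0,\infty)$ which is positively $1$-homogeneous in $\lambda$, positive for $\lambda\ne0$, and satisfies $h(x,\lambda,\nu)=h(x,-\lambda,-\nu)$. For $M\in\Sym$ put
\begin{equation}\label{Theta}
\Theta_h(x,M)=\inf\Big\{\sum_ih(x,\lambda_i,\nu_i)\colon\ \sum_i\lambda_i\odot\nu_i=M\Big\},
\end{equation}
the sums being finite. This function is continuous, and it is sublinear in $M$. Hence $\Theta_h(x,\cdot)$ is the support function of the set
\[
\{\sigma\in\Sym\colon\ \sigma\nu\cdot\lambda\leq h(x,\lambda,\nu)\text{ for all }\lambda,\nu\}.
\]

Let $p>1$, and let $\psi$ be a surface density which is subadditive in $\lambda$. Let $W\geq0$ be a Carath\'eodory function on $\Omega\times\Sym$ with
\begin{gather*}
c|A|^p-C\leq W(x,A)\leq C(1+|A|^p),\\
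|W(x,A)-W(x,B)|\leq C|A-B|(1+|A|^{p-1}+|B|^{p-1}).
\end{gather*}
For $(g,G)\in StBD^p(\Omega)$ and $O\subset\Omega$ open, let
\[
I_p(g,G;O)=\inf\liminf_{n\to\infty}\Big(\int_OW(x,\cE u_n)\de x+\int_{J_{u_n}}\psi(x,[u_n],\nu_{u_n})\de\cH\Big).
\]
The infimum runs over all $u_n\in SBD(O)$ with $u_n\to g$ in $L^1$ and $\cE u_n\wto G$ in $L^p$. By \cite[Theorem 2.8]{FMZ}, $I_p(g,G;\cdot)$ extends to a Radon measure with Lebesgue density $H_p(x,\cE g,G)$, where
\[
H_p(x,A,B)=\limsup_{\eps\to0}\inf_u\Big(\int_QW(x+\eps z,\cE u)\de z+\int_{J_u}\psi(x,[u],\nu_u)\de\cH\Big).
\]
Here $Q$ is the unit cube centered at $0$, and $u\in SBD(Q)$ satisfies $u=Az$ on $\partial Q$, $\cE u\in L^p$, and $\int_Q\cE u=B$. The next result extends \cite[Theorem 2.12]{FMZ}, for $p>1$, to densities depending on $x$. It also makes the jump and Cantor densities explicit.

\begin{theorem}[Relaxation]\label{thm:relax}
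For every $(g,G)\in StBD^p(\Omega)$,
\[
I_p(g,G;\Omega)=\int_\Omega H_p(x,\cE g,G)\de x+\Theta_\psi(E^sg)(\Omega).
\]
If $W(x,\cdot)$ is convex, then $I_p(g,G;\Omega)=\int_\Omega W(x,G)\de x+\Theta_\psi(Eg-G)(\Omega)$.
\end{theorem}

\subsection{Linearization}

From now on nothing depends on $x$. We assume that $V\colon\R^{N\times N}\to[0,\infty]$ is a Borel function such that
\begin{itemize}
\item[(V1)] $V$ is of class $C^2$ near $SO(N)$, and $V(\Id)=0$;
\item[(V2)] $V(RZ)=V(Z)$ for all $R\in SO(N)$;
\item[(V3)] $V(Z)\geq c\dist^2(Z,SO(N))$.
\end{itemize}
The form $W(Z)=\frac12D^2V(\Id)Z:Z$ then depends only on $\sym Z$ and is positive definite on $\Sym$. As in \cite{FMZ}, the surface density $\psi$ satisfies $\psi(R\lambda,\nu)=\psi(\lambda,\nu)$ for all $R\in SO(N)$. Equivalently,
\[
\psi(\lambda,\nu)=|\lambda|\varphi(\nu)
\]
with $\varphi$ continuous, even, and positive. We set $m=\min\varphi$. The Borel function $\Psi$ satisfies $\Psi(Z,\nu)=\Psi(-Z,-\nu)$ and $c|Z|\leq\Psi(Z,\nu)\leq C|Z|$.

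Given weights $\kappa_\delta\geq0$, we define $F_\delta$ on $SBV^2_2(\Omega;\R^N)$ by \eqref{energy}. If $\kappa_\delta=0$, the domain may be enlarged to $SBV(\Omega;\R^N)$ without affecting any result. We write $F^{\rm dis}_\delta(u)=F_\delta({\rm id}+\delta u)$. Limits as $\delta\to0$ are understood along arbitrary sequences.

\begin{definition}[Convergence]\label{def:conv}
We write $u_\delta\rightsquigarrow(g,G)\in StBD^2(\Omega)$ if $u_\delta\to g$ in $L^1$ and there are measurable sets $S_\delta$ with $|S_\delta|\to0$ such that $\chi_{\Omega\setminus S_\delta}\cE u_\delta\wto G$ in $L^2$.
\end{definition}

The field $G$ does not depend on the choice of $S_\delta$, as one sees by removing the union of two such sets.

\begin{proposition}[Compactness]\label{prop:comp}
Let $\kappa_\delta\geq0$ be arbitrary and $F_\delta(y_\delta)\leq C$. Then there are $\bar R_\delta\in SO(N)$ and $b_\delta\in\R^N$ such that $u_\delta=\delta^{-1}(\bar R_\delta y_\delta+b_\delta-{\rm id})$ is bounded in $BD(\Omega)$. Along a subsequence, $u_\delta\rightsquigarrow(g,G)$ for some $(g,G)\in StBD^2(\Omega)$.
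\end{proposition}

To describe the limits, we introduce on $\R^{N\times N}$ the norm and the distance function
\[
\|X\|=\inf\Big\{\sum_i\psi(\lambda_i,\nu_i)\colon\sum_i\lambda_i\otimes\nu_i=X\Big\},\qquad f(Z)=\min_{R\in SO(N)}\|Z-R\|.
\]
Both are invariant under left multiplication by rotations. With $f^{\rm qc}$ the quasiconvex envelope of $f$, we define
\begin{equation}\label{psistar}
\psi_*(\lambda,\nu)=\inf_{t>0}\frac1t\,f^{\rm qc}(\Id+t\lambda\otimes\nu).
\end{equation}
This is the cost of replacing a jump $\lambda$ by a thin layer of rigid fragments. It is a Lipschitz function of $\lambda\otimes\nu$, and by Proposition \ref{prop:dens}(i) below it is a surface density. Let $\Theta=\Theta_\psi$ and $\Theta_*=\Theta_{\psi_*}$, and set
\begin{align*}
I_{\rm lin}(g,G)&=\int_\Omega W(G)\de x+\Theta(Eg-G)(\Omega),\\
I_*(g,G)&=\int_\Omega W(G)\de x+\Theta_*(Eg-G)(\Omega).
\end{align*}
By Theorem \ref{thm:relax}, $I_{\rm lin}$ is the limit functional of \cite{FMZ}.

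\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Assume that $\delta\kappa_\delta\to0$. With respect to the convergence $\rightsquigarrow$, the following holds.
\begin{itemize}
\item[(i)] If $\kappa_\delta\to0$, in particular if $\kappa_\delta=0$, then $F^{\rm dis}_\delta$ $\Gamma$-converges to $I_*$.
\item[(ii)] If $\kappa_\delta\to\infty$, or if $\varphi$ is constant, then $F^{\rm dis}_\delta$ $\Gamma$-converges to $I_{\rm lin}$.
\end{itemize}
That is, with $I$ the respective limit, $u_\delta\rightsquigarrow(g,G)$ implies $\liminf F^{\rm dis}_\delta(u_\delta)\geq I(g,G)$, and every $(g,G)\in StBD^2(\Omega)$ is the limit of a sequence with $F^{\rm dis}_\delta(u_\delta)\to I(g,G)$.
\end{theorem}

\begin{corollary}[Optimal range]\label{cor:sharp}
$F^{\rm dis}_\delta$ $\Gamma$-converges to $I_{\rm lin}$ if and only if $\delta\kappa_\delta\to0$ and either $\kappa_\delta\to\infty$ or $\varphi$ is constant.
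\end{corollary}

\begin{remark}\rm
Two conventions differ from \cite{FMZ}. First, the sets $S_\delta$ are required there to have vanishing perimeter. For bounded $\kappa_\delta$ this is incompatible with compactness. Indeed, the proof of Corollary \ref{cor:sharp} exhibits bounded energies with $|\cE u_\delta|\sim\delta^{-1}$ on a slab of thickness $\sim\delta$, most of which must belong to $S_\delta$. Theorem \ref{thm:gamma}(ii) holds for both notions, since its recovery sequences have $S_\delta=\emptyset$. Second, we do not build a normalization of rigid motions into $F_\delta^{\rm dis}$, because it would constrain the limit, for instance by $\int_\Omega g=0$.
\end{remark}

\subsection{The effective density}

The functions $\Theta$ and $\Theta_*$ are the support functions of
\begin{align*}
K&=\{\sigma\in\Sym\colon|\sigma\nu|\leq\varphi(\nu)\text{ for all }\nu\},\\
K_*&=\{\sigma\in\Sym\colon\sigma\nu\cdot\lambda\leq\psi_*(\lambda,\nu)\text{ for all }\lambda,\nu\}.
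\end{align*}

\begin{proposition}[Properties of the effective density]\label{prop:dens}
\
\begin{itemize}
\item[(i)] $m|\lambda|\leq\psi_*(\lambda,\nu)\leq\psi(\lambda,\nu)$.
\item[(ii)] $\Theta_*(M)=\Theta(M)$ if $M\geq0$, and $\Theta_*(M)=m|\tr M|$ if $M\leq0$.
\item[(iii)] $\Theta_*=\Theta$ if and only if $\varphi$ is constant. In that case $\Theta(M)=m\tr\sqrt{M^2}$.
\item[(iv)] If $N=2$, then $K_*=\{\sigma\in K\colon\sigma\geq-m\,\Id\}$, that is,
\[
\Theta_*(M)=\min_{S\geq0}\big(\Theta(M+S)+m\tr S\big).
\]
\end{itemize}
\end{proposition}

Thus, without second gradients, an anisotropic material is only as strong in compression as its weakest plane. Its strength in tension is unchanged. The formula in (iv) fails for $N=3$, see Remark \ref{rem:3d}.

\section{Proof of the relaxation result}\label{sec:relax}

Let $\cP(\Omega)$ be the class of functions $u$ for which there is a finite arrangement of hyperplanes such that, on each cell, $u$ agrees with a map in $C^\infty(\R^N;\R^N)$. We use the staircase construction familiar from \cite{DPO,Sil}.

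\begin{lemma}\label{lem:stair}
Let $h$ be a surface density and $(g,G)\in StBD^p(\Omega)$. There are $u_n\in\cP(\Omega)$ with $u_n\to g$ in $L^1$, $\cE u_n\to G$ strongly in $L^p$, and
\[
\limsup_{n\to\infty}\int_{J_{u_n}}h(x,[u_n],\nu_{u_n})\de\cH\leq\Theta_h(Eg-G)(\Omega).
\]
\end{lemma}

\begin{proof}
Extend $g$ as in (A3) and extend $G$ by zero. Let $g_\eps,G_\eps$ be their mollifications. Jensen's inequality, the continuity of $\Theta_h$, and $|Eg|(\partial\Omega)=0$ give
\[
\limsup_{\eps\to0}\Theta_h(Eg_\eps-G_\eps)(\Omega)\leq\Theta_h(Eg-G)(\Omega).
\]
By a diagonal argument we may therefore assume that $g$ and $G$ are smooth on $\R^N$. Put $A=\cE g-G$.

Take a grid of cubes of side $\eps$. In each cube $Q$ meeting $\Omega$ pick $x_Q\in Q\cap\Omega$. Write $A(x_Q)=\sum_j\lambda_j\odot\nu_j$, attaining the infimum \eqref{Theta} at $x_Q$ up to $\eps$. On $Q$ define
\[
u_n(x)=g(x)-\frac1n\sum_j\langle nx\cdot\nu_j+c_j\rangle\lambda_j,
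\]
with phases $c_j$ chosen so that the jump hyperplanes are distinct. Then $u_n\to g$ uniformly, and $\cE u_n-G=A-A(x_Q)$ on $Q$.

The jumps on the faces of the grid are $O(1/n)$, so their cost vanishes as $n\to\infty$. The remaining jumps equal $\lambda_j/n$ and lie on hyperplanes with normal $\nu_j$ and spacing $1/n$. Their cost in $Q$ has upper limit at most $\sum_j\int_{Q\cap\Omega}h(x,\lambda_j,\nu_j)\de x$. We conclude by letting $\eps\to0$ and taking a diagonal sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relax}]
Let $O\subset\Omega$ be a ball or $\Omega$ itself, and put $\gamma=Eg-G$. If $\{u_n\}$ is admissible for $I_p(g,G;O)$ and has bounded energy, then $E^su_n=Eu_n-\cE u_n\wsto\gamma$. We have $\Theta_\psi(x,\lambda\odot\nu)\leq\psi(x,\lambda,\nu)$. Hence Reshetnyak's theorem \cite[Theorem 2.38]{AFP} bounds the lower limit of the surface energies from below by $\Theta_\psi(\gamma)(O)$. Together with Lemma \ref{lem:stair} on $O$, this yields
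\[
\Theta_\psi(\gamma)(O)\leq I_p(g,G;O)\leq\int_OW(x,G)\de x+\Theta_\psi(\gamma)(O).
\]
By Besicovitch's differentiation theorem, the singular part of $I_p(g,G;\cdot)$ is $\Theta_\psi(E^sg)$. This proves the first formula. If $W(x,\cdot)$ is convex, the bulk term is weakly lower semicontinuous in $L^p$, and the second inequality is an equality.
\end{proof}

\section{The cell problem near the identity}\label{sec:cell}

We shall often use that, for $R\in SO(N)$ and $Y\in\R^{N\times N}$,
\begin{equation}\label{rot}
|\sym(R-\Id)|\leq|R-\Id|^2,\qquad\dist(\Id+Y,SO(N))\leq|\sym Y|+|Y|^2 .
\end{equation}
The first bound follows from $2\sym(R-\Id)=-(R-\Id)^T(R-\Id)$. For the second, compare $\Id+Y$ with the exponential of the skew part of $Y$.

\subsection{Rigidity}

The following is a simple consequence of the tools in \cite{FJM,CS}.

\begin{lemma}\label{lem:rig}
Let $O$ be a bounded Lipschitz domain, $y\in BV(O;\R^N)$, and let $R\colon O\to SO(N)$ be measurable. There is $\bar R\in SO(N)$ with
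\[
\int_O|R-\bar R|^{3/2}\de x\leq C(O)\,|Dy-R|(O).
\]
\end{lemma}

\begin{proof}
Extend $y$ with $|Dy|(\partial O)=0$ and mollify. Then $\limsup\|\nabla y_\eps-R\|_{L^1(O)}\leq|Dy-R|(O)$, so we may assume $y\in W^{1,1}$. Apply (A1) with $s=2\sqrt N$. On $\{|\nabla y|>s\}$ we have $|\nabla y|\leq2|\nabla y-R|$. Hence the truncation $\tilde y$ satisfies $\|\nabla\tilde y-R\|_{L^1}\leq C\|\nabla y-R\|_{L^1}$. Since $\nabla\tilde y-R$ is bounded, $\int_O|\nabla\tilde y-R|^{3/2}$ obeys the same bound. Now apply (A2) to $\tilde y$.
\end{proof}

Put $q(M)=f^{\rm qc}(\Id+M)$. By (A4), $0\leq q(M)\leq\|M\|$ and $q$ is Lipschitz. Mollification gives
\begin{equation}\label{test}
q(M)\leq\|\Id+M+D\phi-R\|(\T)
\end{equation}
for all $\phi\in BV(\T;\R^N)$ and all measurable $R\colon\T\to SO(N)$. Define
\[
\vartheta(M)=\liminf_{t\to0^+}\frac{q(tM)}t .
\]
This function is Lipschitz and positively $1$-homogeneous. For skew $\omega$ we have $\exp(-t\omega)(\Id+tM)=\Id+t(M-\omega)+O(t^2)$. Since $f^{\rm qc}$ is invariant under rotations, $\vartheta(M)=\vartheta(\sym M)$. In particular,
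\begin{equation}\label{sandwich}
\psi_*(\lambda,\nu)\leq\vartheta(\lambda\odot\nu)\leq\psi(\lambda,\nu).
\end{equation}

\begin{definition}\label{def:contr}
Let $\delta_n\to0$ and let $O$ be bounded and open. Given $u_n\in BV(O;\R^N)$, measurable $R_n\colon O\to SO(N)$, and $e_n\in L^2(O;\R^{N\times N})$, define the measures
\[
X_n=Du_n-\delta_n^{-1}(R_n-\Id)-e_n,\qquad\rho_n=|X_n|+\delta_n^{-1}|R_n-\Id|^{3/2}.
\]
We call $(u_n,R_n,e_n)$ \emph{controlled} if $\rho_n(O)$ and $\|e_n\|_{L^2}$ are bounded.
\end{definition}

For a controlled sequence, \eqref{rot} and H\"older's inequality give
\begin{equation}\label{contr}
|Eu_n-\sym e_n|\leq C\rho_n,\qquad\|R_n-\Id\|_{L^1}\leq C\delta_n^{2/3},\qquad|Du_n|(O)\leq C\delta_n^{-1/3}.
\end{equation}
On a Lipschitz domain $B\subset O$, (A3) then provides skew matrices $\omega_n$ and vectors $b_n$ with
\begin{equation}\label{korn}
\|u_n-\omega_nx-b_n\|_{L^{N/(N-1)}(B)}\leq C,\qquad|\omega_n|\leq C\delta_n^{-1/3}.
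\end{equation}
The second bound follows from the first and Poincar\'e's inequality in $BV$.

\begin{lemma}\label{lem:opt}
For $M\in\Sym$ there are $\delta_n\to0$, maps $u_n=Mx+\phi_n$ with $\phi_n\in C^\infty(\T;\R^N)$, and measurable $R_n\colon\T\to SO(N)$ such that, with $e_n=0$,
\[
\int_\T\|X_n\|\de x\to\vartheta(M),\qquad\limsup_{n\to\infty}\rho_n(\T)\leq C\vartheta(M).
\]
Moreover, $|M|\leq C\vartheta(M)$.
\end{lemma}

\begin{proof}
The first property follows from the definition of $\vartheta$ and (A4). Lemma \ref{lem:rig}, applied to ${\rm id}+\delta_nu_n$ on the unit cube, gives $\int|R_n-\bar R_n|^{3/2}\leq C\delta_n\int|X_n|$. Since $\int_\T R_n=\Id+O(\delta_n)$, we also get $|\bar R_n-\Id|^{3/2}\leq C\delta_n\int|X_n|+O(\delta_n^{3/2})$. This proves the second property. Finally, $M=\int_\T\cE u_n$, so \eqref{contr} gives $|M|\leq C\rho_n(\T)$.
\end{proof}

\subsection{A lower bound by superposition}

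\begin{proposition}\label{prop:super}
Let $(u_n,R_n,e_n)$ be controlled on $O$. Suppose that $Eu_n-\sym e_n\wsto\gamma$ and $\|X_n\|\wsto\mu$ in $O$. Then $\vartheta(\gamma)\leq\mu$.
\end{proposition}

\begin{proof}
Along a subsequence $\rho_n\wsto\rho$, and $|\gamma|+\mu\leq C\rho$. By Besicovitch's theorem it suffices to prove $\vartheta(\gamma(B))\leq\mu(B)$ for balls $B\Subset O$ of diameter less than $1$ with $\rho(\partial B)=0$. We mostly omit the index $n$.

\emph{Step 1: Cut-off.} Let $B'\Subset B$ be a concentric ball, and take $\chi\in C^\infty_c(B;[0,1])$ with $\chi=1$ on $B'$. With $\omega,b$ as in \eqref{korn}, regard $v=\chi(u-\omega x-b)$ as a function on $\T$. Then $Dv=\chi X+\delta^{-1}Y+Z$, where
\[
Y=\chi(R-\Id-\delta\omega),\qquad Z=\chi e+(u-\omega x-b)\otimes\nabla\chi.
\]
We have $\|Y\|_{L^1}\leq C\delta^{2/3}$, and $Z$ is bounded in $L^{N/(N-1)}$. Put $M_n=-\int_\T Z$. As $Dv(\T)=0$, we find $\sym M_n=\int\chi\de(Eu-\sym e)$. So, along a subsequence, $M_n\to M$ with $\sym M=\int\chi\de\gamma$.

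Let $\tilde R(x)$ be a measurably chosen rotation nearest to $\Id+Y(x)$. Then $|\tilde R-\Id|\leq2|Y|$. On $B'$, the matrix $\Id+Y=R-\delta\omega$ differs from $\exp(-\delta\omega)R$ by at most $C(\delta|\omega||R-\Id|+\delta^2|\omega|^2)$. On $B\setminus B'$, \eqref{rot} gives $|\Id+Y-\tilde R|\leq C(|R-\Id|^2+\delta^2|\omega|^2)$. Consequently,
\begin{equation}\label{near}
\|\tilde R-\Id\|_{L^1(\T)}\leq C\delta^{2/3},\qquad\|\Id+Y-\tilde R\|_{L^1(\T)}\leq C\delta\rho_n(B\setminus B')+C\delta^{4/3}.
\end{equation}
The constant in front of $\rho_n$ does not depend on $\chi$.

\emph{Step 2: Superposition.} Let $k=\lceil\delta^{-1/6}\rceil$ and $t=k\delta$. Let $h_1,\dots,h_k$ be independent and uniformly distributed in $\T$, and denote translation by $h_j$ by a subscript $j$. We test \eqref{test} with $\phi=\delta\sum_jv_j$ and the rotation field $\hat R=\tilde R_1\cdots\tilde R_k$. We have
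\begin{align*}
\Id+tM_n+D\phi-\hat R={}&\delta\sum_j(\chi X)_j+\sum_j(\Id+Y_j-\tilde R_j)\\
&+\Big(\Id+\sum_j(\tilde R_j-\Id)-\hat R\Big)+\delta\sum_j(Z_j+M_n).
\end{align*}
The third term equals $-\sum_j(\tilde R_1\cdots\tilde R_{j-1}-\Id)(\tilde R_j-\Id)$. It is therefore bounded pointwise by $\sum_{i<j}|\tilde R_i-\Id||\tilde R_j-\Id|$. By independence and \eqref{near}, its expected $L^1$ norm is at most $Ck^2\delta^{4/3}=o(t)$.

For the fourth term, split $Z$ at height $s=k^{1/4}$. A variance estimate for the bounded part and the $L^{N/(N-1)}$ bound for the rest give
\[
\mathbb E\Big\|\frac1k\sum_j(Z_j+M_n)\Big\|_{L^1}\leq\frac s{\sqrt k}+Cs^{-1/(N-1)}\to0 .
\]
Taking expectations in \eqref{test} and dividing by $t$, we obtain
\[
\frac{q(tM_n)}t\leq\int\chi\de\|X_n\|+C\rho_n(B\setminus B')+o(1).
\]
Since $t\to0$ and $q$ is Lipschitz, $\vartheta(\int\chi\de\gamma)=\vartheta(M)\leq\mu(B)+C\rho(\overline B\setminus B')$. It remains to let $B'$ increase to $B$.
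\end{proof}

\subsection{Reduction to rank-one directions}

\begin{theorem}\label{thm:rankone}
We have $\vartheta\geq\Theta_*$ on $\Sym$.
\end{theorem}

\begin{proof}
Suppose not. Then there is $\sigma_0\in K_*$ with $\sigma_0:A>\vartheta(A)$ for some $A\in\Sym$.

\emph{Step 1: An exposed direction.} The set $D=\{A\in\Sym\colon\vartheta(A)\leq1\}$ is compact by Lemma \ref{lem:opt}, and its support function exceeds $1$ at $\sigma_0$. Choose a point $\sigma_1$ near $\sigma_0$ at which this convex function is differentiable. Then $A\mapsto\sigma_1:A$ has a unique maximizer $M$ in $D$, and $\sigma_0:M>1$ if $\sigma_1$ is close enough to $\sigma_0$. With $\sigma=\sigma_1/(\sigma_1:M)$ we have $\vartheta(M)=1$ and
\begin{equation}\label{expose}
\sigma:A\leq\vartheta(A)\ \text{ on }\Sym,\quad\text{with equality if and only if }A\in[0,\infty)M .
\end{equation}
If $M$ were of the form $\lambda\odot\nu$, then \eqref{sandwich} would give $\sigma_0:M\leq\psi_*(\lambda,\nu)\leq1$. Hence
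\begin{equation}\label{notwave}
\lambda\odot\nu\notin\R M\quad\text{for all }\lambda\neq0,\ \nu\in\Sph .
\end{equation}
By \eqref{sandwich}, \eqref{expose}, and \eqref{notwave}, $\sigma\nu\cdot\lambda<\psi(\lambda,\nu)$ for all $\lambda\neq0$. Compactness and the definition of $\|\cdot\|$ then give $c_1>0$ with
\begin{equation}\label{strict}
\|X\|-\sigma:X\geq c_1|X|\quad\text{for all }X\in\R^{N\times N}.
\end{equation}
Let $\Pi$ be the orthogonal projection of $\Sym$ onto $M^\perp$. By \eqref{expose} and compactness, for each $\eps>0$ there is $C_\eps\geq1/c_1$ with
\begin{equation}\label{stab}
|\Pi A|\leq\eps|A|+C_\eps\big(\vartheta(A)-\sigma:A\big)\quad\text{for all }A\in\Sym .
\end{equation}

\emph{Step 2: Decomposition of an optimal sequence.} Take the sequence of Lemma \ref{lem:opt} for this $M$, so that $\rho_n$ is a function with $\int_\T\rho_n\leq C$. Put
\[
w_n=\Pi\cE u_n=\Pi\cE\phi_n,\qquad d_n=\|X_n\|-\sigma:\cE u_n .
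\]
Then $\|w_n\|_{L^1}\leq C$ and $\int_\T d_n\to\vartheta(M)-\sigma:M=0$.

Fix a large $L$. Constants $C$ below do not depend on $L$, $\eps$, or $n$. Let $B_n\subset\T$ be the open set on which the maximal function of $\rho_n$ exceeds $L$. Let $Q_i$ and $\zeta_i$, which depend on $n$, be its Whitney cubes and partition of unity from (A5). Then
\begin{equation}\label{whit}
\sum_i|Q_i|=|B_n|\leq\frac CL,\qquad\int_{2Q_i}\rho_n\de x\leq CL|Q_i|,\qquad\rho_n\leq L\ \text{ a.e.\ outside }B_n .
\end{equation}
The second bound holds because $2Q_i$ lies in a ball of comparable size centered outside $B_n$. We claim that, for fixed $L$,
\begin{equation}\label{eta}
\eta_n:=\int_{\T\setminus B_n}|\cE u_n|\de x+\sum_i\Big|\int\zeta_iw_n\de x\Big|\to0 .
\end{equation}

\emph{Step 3: Proof of \eqref{eta}.} Fix $\eps>0$. Outside $B_n$ we have $\delta_n^{-1}|R_n-\Id|^2\leq L^{4/3}\delta_n^{1/3}$. So \eqref{rot} and \eqref{strict} give
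\begin{equation}\label{good}
|\cE u_n|\leq C_\eps\big(d_n+CL^{4/3}\delta_n^{1/3}\big)\quad\text{a.e.\ outside }B_n .
\end{equation}
Next we show that there is $C_0$, independent of $\eps$ and $L$, such that for all large $n$ and all $i$,
\begin{equation}\label{bad}
\Big|\int\zeta_iw_n\de x\Big|\leq C_0\eps L|Q_i|+C_\eps\int\zeta_id_n\de x .
\end{equation}
Suppose that \eqref{bad} fails for cubes $Q_{i_n}=x_n+r_nQ$ along a subsequence, where $Q$ is the centered unit cube. Consider the maps $r_n^{-1}u_n(x_n+r_nz)$ and the rotations $R_n(x_n+r_nz)$, with the same $\delta_n$. By \eqref{whit} they form a controlled sequence on $2Q$. Along a further subsequence, the limits $\gamma$ and $\mu$ of Proposition \ref{prop:super} exist, with $|\gamma|(2Q)\leq C'L$. The rescaled functions $\zeta_{i_n}$ converge uniformly to some $\zeta\in C_c(2Q;[0,1])$. Now \eqref{stab} and $\vartheta(\gamma)\leq\mu$ yield
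\[
\Big|\Pi\int\zeta\de\gamma\Big|\leq C'\eps L+C_\eps\int\zeta\de(\mu-\sigma:\gamma).
\]
The failure of \eqref{bad} gives the opposite inequality with $C_0$ in place of $C'$. This is absurd for $C_0=2C'$, which proves \eqref{bad}.

We integrate \eqref{good} and add \eqref{bad} over all $i$. By \eqref{whit},
\[
\eta_n\leq C\eps+C_\eps\Big(\int_\T d_n\de x+CL^{4/3}\delta_n^{1/3}\Big)
\]
for large $n$. Letting $n\to\infty$ and then $\eps\to0$ proves \eqref{eta}.

\emph{Step 4: Ellipticity.} By \eqref{notwave}, the linear map $a\mapsto\Pi(a\odot\xi)$ is injective for every $\xi\neq0$. Its Moore--Penrose inverse therefore provides a smooth $0$-homogeneous multiplier which sends $\Pi(a\odot\xi)$ to $M:(a\odot\xi)$. Let $T$ be the associated operator on $\T$. Comparing Fourier coefficients, we get
\begin{equation}\label{mult}
M:\cE u_n-|M|^2=M:\cE\phi_n=Tw_n .
\end{equation}
Put $c_i=\int\zeta_iw_n/\int\zeta_i$ and decompose
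\[
w_n=w_n^0+\sum_ib_i,\qquad w_n^0=\chi_{\T\setminus B_n}w_n+\sum_ic_i\zeta_i,\qquad b_i=\zeta_i(w_n-c_i).
\]
The series converge in $L^2$, since $w_n$ is bounded. We have $\|w_n^0\|_{L^1}\leq\eta_n$ and $\sum_i\|b_i\|_{L^1}\leq2\|w_n\|_{L^1}\leq C$. Each $b_i$ has mean zero and is supported in $\frac98Q_i$.

Let $\Lambda=L^{1/(2N)}$. The kernel bound in (A6) gives $\int_{\T\setminus\Lambda Q_i}|Tb_i|\leq C\Lambda^{-1}\|b_i\|_{L^1}$. Moreover, $|\bigcup_i\Lambda Q_i|\leq CL^{-1/2}$ by \eqref{whit}. Using the weak-type bound for $w_n^0$, we conclude that
\[
\big|\{|Tw_n|\geq\tfrac12|M|^2\}\big|\leq C\big(\eta_n+L^{-1/2}+L^{-1/(2N)}\big).
\]
On the other hand, by \eqref{whit} and the definition of $\eta_n$,
\[
\big|\{|M:\cE u_n|\geq\tfrac12|M|^2\}\big|\leq C\big(\eta_n+L^{-1}\big).
\]
By \eqref{mult} these two sets cover $\T$. For $L$ large and then $n$ large, this contradicts \eqref{eta}.
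\end{proof}

\section{Proof of the linearization results}\label{sec:lin}

\subsection{The effective density}

Fix $\nu_0\in\Sph$ with $\varphi(\nu_0)=m$. For $\nu\in\Sph$, the matrix $R_\nu=(\Id-2\nu\otimes\nu)(\Id-2\nu_0\otimes\nu_0)$ is a rotation, and
\begin{equation}\label{fold}
\Id-2\nu\otimes\nu=R_\nu-2(R_\nu\nu_0)\otimes\nu_0 .
\end{equation}
Note also that $\sigma:X\leq\|X\|$ for all $\sigma\in K$ and $X\in\R^{N\times N}$.

\begin{proof}[Proof of Proposition \ref{prop:dens}]
Call $\sigma\in K$ \emph{stable} if its two smallest eigenvalues have nonnegative sum. For $R\in SO(N)$, the matrix $\Id-\sym R$ is a nonnegative combination of orthogonal projections of rank two. Hence a stable $\sigma$ satisfies $\sigma:(\Id-R)\geq0$, and
\[
\|Z-R\|\geq\sigma:(Z-R)\geq\sigma:(Z-\Id).
\]
The right-hand side is affine in $Z$, so it also lies below $f^{\rm qc}$. Thus stable matrices belong to $K_*$.

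(i) The upper bound follows from $q\leq\|\cdot\|$. Given $\lambda\neq0$ and $\nu$, choose a unit vector $n$ such that $\sigma=m(\Id-2n\otimes n)$ maps $\nu$ to $m\lambda/|\lambda|$. This $\sigma$ is stable, which gives the lower bound.

By \eqref{fold}, taking $t=2$ in \eqref{psistar} gives $\psi_*(-\nu,\nu)\leq m$. Together with (i), this shows
\begin{equation}\label{incl}
\{\sigma\colon-m\,\Id\leq\sigma\leq m\,\Id\}\subset K_*\subset\{\sigma\in K\colon\sigma\geq-m\,\Id\}.
\end{equation}

(ii) The case $M\leq0$ follows from \eqref{incl}. If $\sigma\in K$, then $\sqrt{\sigma^2}\in K$ is stable and $\sqrt{\sigma^2}\geq\sigma$. This gives the case $M\geq0$.

(iii) If $\varphi\equiv m$, the three sets in \eqref{incl} coincide with $K$, whose support function is $m\tr\sqrt{M^2}$. Suppose that $\varphi(\nu)>m$ for some $\nu$. Then $|\nu\cdot\xi|/\varphi(\xi)<1/m$ for all $\xi\in\Sph$, so $-s\,\nu\otimes\nu\in K$ for some $s>m$. Therefore
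\begin{equation}\label{gap}
\Theta(-\nu\otimes\nu)>m=\Theta_*(-\nu\otimes\nu).
\end{equation}

(iv) Let $N=2$, $\sigma\in K$, and $\sigma\geq-m\,\Id$. If $\tr\sigma\geq0$, then $\sigma$ is stable. If $\tr\sigma<0$, then $\sigma\leq m\,\Id$. In both cases $\sigma\in K_*$. The formula for $\Theta_*$ is the usual one for the support function of an intersection of convex sets with a common interior point.
\end{proof}

\begin{remark}\label{rem:3d}\rm
Let $N=3$, $\sigma=\diag(2,0,-1)$, and $\varphi(\nu)=\max\{1,|\sigma\nu|\}$. Then $m=1$, $\sigma\in K$, and $\sigma\geq-\Id$. Take $b=(\frac14,0,1)$ and $a=64\sigma b-2\mathbf e_3$. One checks that
\[
\Id+a\otimes b=\diag(1,-1,-1)+\sum_\pm(32\sigma b\pm4\mathbf e_2)\otimes(b\pm\tfrac14\mathbf e_2)-\tfrac12\mathbf e_3\otimes\mathbf e_1 .
\]
Hence $f(\Id+a\otimes b)\leq36\sqrt5+1<82=\sigma b\cdot a$, and $\sigma\notin K_*$.
\end{remark}

\subsection{Compactness and lower bound}

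Given $y_\delta={\rm id}+\delta u_\delta$, let $R_\delta(x)$ be a measurably chosen rotation nearest to $\nabla y_\delta(x)$. Put $e_\delta=\delta^{-1}(\nabla y_\delta-R_\delta)$. By minimality, $R_\delta^Te_\delta$ is symmetric. In the notation of Definition \ref{def:contr}, $X_\delta=D^su_\delta$. If the first line of \eqref{energy} is bounded, then
\begin{equation}\label{apriori}
\|e_\delta\|_{L^2}+|X_\delta|(\Omega)\leq C,\qquad\int_\Omega|R_\delta-\bar R_\delta|^{3/2}\de x\leq C\delta
\end{equation}
for some constant rotations $\bar R_\delta$. The last bound is Lemma \ref{lem:rig}.

\begin{lemma}\label{lem:ident}
Suppose that the first line of \eqref{energy} is bounded and that $u_\delta$ is bounded in $L^1$. Then $(u_\delta,R_\delta,e_\delta)$ is controlled on $\Omega$. Every subsequence has a further one with $u_\delta\rightsquigarrow(g,G)$ for some $(g,G)$, and with $e_\delta\wto G$ and $R_\delta^Te_\delta\wto G$ in $L^2$.
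\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(\Omega)$ with $\int\zeta=1$. Integration by parts gives $\int\zeta\de Dy_\delta=\Id+O(\delta)$, whereas \eqref{apriori} gives $\int\zeta\de Dy_\delta=\bar R_\delta+O(\delta^{2/3})$. Thus $|\bar R_\delta-\Id|^{3/2}\leq C\delta$, and the sequence is controlled.

By \eqref{contr}, $u_\delta$ is bounded in $BD(\Omega)$. Along a subsequence, $u_\delta\to g$ in $L^1$ and $e_\delta\wto G$ in $L^2$. Since $R_\delta\to\Id$ boundedly in measure, also $R_\delta^Te_\delta\wto G$, and $G$ is symmetric. The set $S_\delta=\{|R_\delta-\Id|>\delta^{3/5}\}$ has measure at most $C\delta^{1/10}$. Outside it, $|\cE u_\delta-\sym e_\delta|\leq\delta^{1/5}$ by \eqref{rot}. Hence $u_\delta\rightsquigarrow(g,G)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
The first line of \eqref{energy} is invariant under rigid motions. So we may assume that \eqref{apriori} holds with $\bar R_\delta=\Id$. The corresponding displacements are then controlled. By \eqref{korn},
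\[
y_\delta=(\Id+\delta\omega_\delta)x+\delta b_\delta+\delta v_\delta,\qquad\|v_\delta\|_{L^1}\leq C,\qquad|\omega_\delta|\leq C\delta^{-1/3}.
\]
It follows that
\[
\delta^{-1}\big(\exp(-\delta\omega_\delta)(y_\delta-\delta b_\delta)-{\rm id}\big)=\exp(-\delta\omega_\delta)v_\delta+O(\delta^{1/3})
\]
is bounded in $L^1$. Now apply Lemma \ref{lem:ident} and \eqref{contr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}: lower bound]
Let $u_\delta\rightsquigarrow(g,G)$. We pass to a subsequence along which the energies are bounded and converge to their lower limit. By Lemma \ref{lem:ident} we may assume that $e_\delta\wto G$, $R_\delta^Te_\delta\wto G$, and $\|X_\delta\|\wsto\mu$. Note that
\[
\mu(\Omega)\leq\liminf_{\delta\to0}\int_{J_{u_\delta}}\psi([u_\delta],\nu_{u_\delta})\de\cH .
\]

\emph{Step 1: The elastic term.} By (V2), $V(\nabla y_\delta)=V(\Id+\delta R_\delta^Te_\delta)$. On the set $\{|e_\delta|\leq\delta^{-1/2}\}$, whose complement has vanishing measure, Taylor's formula gives $\delta^{-2}V(\nabla y_\delta)\geq W(R_\delta^Te_\delta)-o(1)|e_\delta|^2$. By the convexity of $W$,
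\[
\liminf_{\delta\to0}\delta^{-2}\int_\Omega V(\nabla y_\delta)\de x\geq\int_\Omega W(G)\de x .
\]

\emph{Step 2: Arbitrary weights.} Proposition \ref{prop:super} and Theorem \ref{thm:rankone} give $\Theta_*(Eg-G)\leq\mu$. This proves the lower bound in (i). By Proposition \ref{prop:dens}(iii), it also proves the one in (ii) for constant $\varphi$.

\emph{Step 3: The case $\kappa_\delta\to\infty$.} We have to show $\Theta(Eg-G)\leq\mu$. Since $\Theta$ is the support function of $K$, it suffices to prove
\begin{equation}\label{dual}
\int\zeta\,\sigma:{\rm d}(Eg-G)\leq\int\zeta\de\mu\quad\text{for all }\sigma\in K\text{ and }0\leq\zeta\in C^1_c(\Omega).
\end{equation}
Take $\tilde\zeta\in C^1_c(\Omega;[0,1])$ equal to $1$ on $\operatorname{supp}\zeta$, and put $v_\delta=\tilde\zeta|\nabla y_\delta-\Id|$. We know that $|D\nabla y_\delta|(\Omega)\leq C/\kappa_\delta$ and that $\nabla y_\delta\to\Id$ in $L^1$. Hence $|Dv_\delta|(\R^N)\to0$. Choose $\eta_\delta\to0$ with $|Dv_\delta|(\R^N)/\eta_\delta\to0$.

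Write $\sigma=\sum_is_i\,\xi_i\otimes\xi_i$ in an orthonormal eigenbasis. On almost every line parallel to $\xi_i$, the essential supremum of $v_\delta$ is bounded by its variation along that line. By slicing \cite[Section 3.11]{AFP}, there is therefore a Borel set $A_{\delta,i}$, which is a union of such lines, with
\[
|\Omega\setminus A_{\delta,i}|\to0,\qquad v_\delta\leq\eta_\delta\ \text{ a.e.\ in }A_{\delta,i}.
\]
Define $P_\delta=\sum_is_i\chi_{A_{\delta,i}}\xi_i\otimes\xi_i$. Then $P_\delta\to\sigma$ boundedly in measure. Moreover, $P_\delta(x)\in K$ for every $x$, because $|P_\delta(x)\nu|\leq|\sigma\nu|$. Integrating by parts along the lines, we find
\[
\int\zeta P_\delta:{\rm d}Du_\delta=-\int P_\delta u_\delta\cdot\nabla\zeta\de x\longrightarrow\int\zeta\,\sigma:{\rm d}Eg .
\]
Now insert $Du_\delta=X_\delta+e_\delta+\delta^{-1}(R_\delta-\Id)$ on the left. The first term contributes at most $\int\zeta\de\|X_\delta\|$. The second contribution converges to $\int\zeta\,\sigma:G$. Where $\zeta P_\delta\neq0$, we have $|R_\delta-\Id|\leq2|\nabla y_\delta-\Id|\leq2\eta_\delta$ almost everywhere. By \eqref{rot}, the third contribution is thus at most
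\[
C\eta_\delta^{1/2}\,\delta^{-1}\int_\Omega|R_\delta-\Id|^{3/2}\de x\to0 .
\]
This proves \eqref{dual}.
\end{proof}

\subsection{Upper bound and optimality}

\begin{lemma}\label{lem:layer}
Let $\kappa_\delta\to0$, $u\in\cP(\Omega)$, and $\eps>0$. There are $u_\delta\in SBV_2^2(\Omega;\R^N)$, uniformly bounded and equal to $u$ outside sets $S_\delta$ with $|S_\delta|\to0$, such that
\[
\limsup_{\delta\to0}F^{\rm dis}_\delta(u_\delta)\leq\int_\Omega W(\cE u)\de x+\int_{J_u}\psi_*([u],\nu_u)\de\cH+C\eps .
\]
Here $C$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
\emph{Step 1: A piecewise rigid cell.} Fix $a\in\R^N$, $\nu\in\Sph$, and a unit cube $Q_\nu$ which has a face in $\nu^\perp$ and lies in $\{x\cdot\nu>0\}$. We claim that there are $t>0$ and a map $\phi$, zero outside $Q_\nu$ and affine on each of finitely many polyhedra partitioning $Q_\nu$, with
\begin{equation}\label{cell}
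\Id+ta\otimes\nu+\nabla\phi\in SO(N)\text{ a.e.\ in }Q_\nu,\qquad\int_{J_\phi}\psi([\phi],\nu_\phi)\de\cH\leq t(\psi_*(a,\nu)+\eps).
\end{equation}
Here $J_\phi$ includes the jumps on $\partial Q_\nu$.

By \eqref{psistar} and (A4), there are $t>0$ and a continuous, finitely piecewise affine $\phi_0$ vanishing on $\partial Q_\nu$ such that $Z=\Id+ta\otimes\nu+\nabla\phi_0$ satisfies $\int_{Q_\nu}f(Z)<t(\psi_*(a,\nu)+\eps)$. On each piece write $Z=R+\sum_i\lambda_i\otimes\nu_i$, with $R\in SO(N)$ and $\sum_i\psi(\lambda_i,\nu_i)$ close to $f(Z)$. Subtract $\frac1n\sum_i\langle nx\cdot\nu_i\rangle\lambda_i$ from $\phi_0$ on that piece. As in Lemma \ref{lem:stair}, \eqref{cell} holds for large $n$.

\emph{Step 2: Insertion of layers.} Choose finitely many disjoint closed $(N-1)$-cubes $\Sigma_j\subset\Omega$, each lying in one of the hyperplanes associated with $u$ and missing the others. We can do so in such a way that, for suitable $a_j\in\R^N$, the function $[u]-\sum_ja_j\chi_{\Sigma_j}$ has $L^1(\cH)$ norm at most $\eps$ on these hyperplanes. We modify $u$ near each $\Sigma_j$ separately, and drop the index $j$.

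Let $\nu$ be the normal of $\Sigma$. Take $t$ and $\phi$ from Step 1, and put $\ell=\delta/t$. Tile the hyperplane of $\Sigma$ by the bases of cubes $z+\ell Q_\nu$, and keep the cubes whose base lies in $\Sigma$. On each of them set
\[
u_\delta(x)=u(x)+\Big(\frac{(x-z)\cdot\nu}\ell-1\Big)a+\frac1t\,\phi\Big(\frac{x-z}\ell\Big).
\]
Let $S_\delta$ be the union of all these cubes, so that $|S_\delta|=O(\delta)$. Elsewhere let $u_\delta=u$.

In $S_\delta$, the gradient of $y_\delta={\rm id}+\delta u_\delta$ is a rotation plus $\delta\nabla u$. So $V(\nabla y_\delta)\leq C\delta^2$ there, and the elastic energy converges to $\int_\Omega W(\cE u)$. Next, $\nabla^2y_\delta=\delta\nabla^2u$, while $[\nabla y_\delta]$ and $\cH(J_{\nabla y_\delta})$ stay bounded. Since $\kappa_\delta\to0$, the second line of \eqref{energy} vanishes in the limit.

It remains to estimate the jumps. The second summand in $u_\delta$ changes the jump at the base of the layer to $[u]-a$ and creates none at the top. The lateral boundary of the layer and the uncovered part of $\Sigma$ have area $O(\delta)$. By \eqref{cell}, the third summand costs at most $\ell^{N-1}(\psi_*(a,\nu)+\eps)$ per cube. As $\psi$ is subadditive in $\lambda$, the surface energy is at most
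\[
\sum_j(\psi_*(a_j,\nu_j)+\eps)\cH(\Sigma_j)+C\eps+o(1).
\]
Since $\psi_*$ is Lipschitz, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}: recovery sequences]
For (ii), let $u\in\cP(\Omega)$. Its first and second approximate gradients are bounded, and $\delta\kappa_\delta\to0$. Taylor's formula therefore gives
\[
F_\delta^{\rm dis}(u)\to\int_\Omega W(\cE u)\de x+\int_{J_u}\psi([u],\nu_u)\de\cH .
\]
We conclude by Lemma \ref{lem:stair} with $h=\psi$ and a diagonal argument. For (i), we combine Lemma \ref{lem:layer} with Lemma \ref{lem:stair} for $h=\psi_*$. In both cases the diagonal sequence is chosen so that
\[
\|u_\delta-g\|_{L^1}+|S_\delta|+\|\chi_{\Omega\setminus S_\delta}\cE u_\delta-G\|_{L^2}+\big(F^{\rm dis}_\delta(u_\delta)-I(g,G)\big)^+\to0 .
\]
The lower bound then gives $F^{\rm dis}_\delta(u_\delta)\to I(g,G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
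Sufficiency is Theorem \ref{thm:gamma}(ii). For necessity we consider two cases.

Suppose first that $\delta\kappa_\delta\geq c$ along a sequence. Bounded energy then implies $|D\nabla u_\delta|(\Omega)\leq C$. If also $u_\delta\rightsquigarrow(g,G)$, then Poincar\'e's inequality shows that $\cE u_\delta$ is bounded in $BV$, and hence $G\in BV$. So pairs with $G\notin BV$ have no recovery sequence.

Suppose now that $\kappa_\delta\leq\kappa$ along a sequence, and that $\varphi(\nu)>m$ for some $\nu$. After a translation, $0$ is a Lebesgue point of $A(r)=\cH(\Omega\cap\{x\cdot\nu=r\})$ with $A(0)>0$. For $s>0$ let $\ell=s\delta/2$ and $U=\{0<x\cdot\nu<\ell\}$. Define
\[
y_\delta(x)=x-2\min\{(x\cdot\nu)^+,\ell\}\,\nu+2\eps\chi_U(x)\Big\langle\frac{x\cdot\nu_0}\eps\Big\rangle R_\nu\nu_0 .
\]
By \eqref{fold}, $\nabla y_\delta=R_\nu$ in $U$ and $\nabla y_\delta=\Id$ elsewhere. So both bulk terms vanish, and the last term of \eqref{energy} is at most $C\kappa$, with $C$ independent of $s$. As $\eps\to0$, the jump term has upper limit at most $2m|U\cap\Omega|/\delta$. For $\eps=\eps(\delta)\leq\delta^2$ small enough, the displacements therefore satisfy
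\[
u_\delta\rightsquigarrow(g,0),\quad g=-s\nu\chi_{\{x\cdot\nu>0\}},\qquad\limsup_{\delta\to0}F_\delta^{\rm dis}(u_\delta)\leq msA(0)+C\kappa .
\]
By \eqref{gap}, the last bound is smaller than $I_{\rm lin}(g,0)=s\Theta(-\nu\otimes\nu)A(0)$ for large $s$.
\end{proof}

\appendix

\section{Auxiliary statements}\label{app}

We have used the following known facts. Here $O$ is a bounded Lipschitz domain.

\begin{itemize}
\item[(A1)] \emph{Truncation} \cite[Proposition A.1]{FJM}. For $y\in W^{1,1}(O;\R^N)$ and $s>0$ there is $\tilde y$ with $|\nabla\tilde y|\leq Cs$ and $\|\nabla y-\nabla\tilde y\|_{L^1}\leq C\int_{\{|\nabla y|>s\}}|\nabla y|$.

\item[(A2)] \emph{Geometric rigidity} \cite{FJM,CS}. For $1<r<\infty$ and $y\in W^{1,r}(O;\R^N)$ there is $\bar R\in SO(N)$ with $\|\nabla y-\bar R\|_{L^r}\leq C\|\dist(\nabla y,SO(N))\|_{L^r}$.

\item[(A3)] \emph{The space $BD$} \cite{Tem,Bab}. The embedding $BD(O)\subset L^1$ is compact. For $u\in BD(O)$ there are a skew matrix $\omega$ and $b\in\R^N$ with $\|u-\omega x-b\|_{L^{N/(N-1)}}\leq C|Eu|(O)$. Gluing $u$ to a $W^{1,1}$ function with the same trace gives an extension in $BD(\R^N)$ with $|Eu|(\partial O)=0$.

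\item[(A4)] \emph{Quasiconvex envelopes} \cite[Chapters 5 and 6]{Dac}. For Lipschitz $f\geq0$, the value $f^{\rm qc}(Z)$ is the infimum of $\int_Qf(Z+\nabla\phi)$ over $\phi\in C_c^\infty(Q;\R^N)$, for any unit cube $Q$. It is also the infimum of $\int_\T f(Z+\nabla\phi)$ over $\phi\in C^\infty(\T;\R^N)$.

\item[(A5)] \emph{Maximal function and Whitney cubes} \cite[Chapters I and VI]{St}. For $0\leq\rho\in L^1(\T)$, the set $B$ on which the centered maximal function exceeds $L$ is open, with $|B|\leq C\|\rho\|_{L^1}/L$, and $\rho\leq L$ a.e.\ outside $B$. If $|B|$ is small, $B$ is a union of non-overlapping dyadic cubes $Q_i$ of side $r_i\sim\dist(Q_i,\T\setminus B)$. There are smooth nonzero $\zeta_i\geq0$, supported in $\frac98Q_i$, with $\sum_i\zeta_i=\chi_B$ and $|\nabla\zeta_i|\leq C/r_i$.

\item[(A6)] \emph{Periodic multipliers} \cite{CZ,St}. A $0$-homogeneous multiplier which is smooth on $\R^N\setminus\{0\}$, set equal to zero at the origin, defines an operator on $\T$ which is bounded on $L^2$ and of weak type $(1,1)$. Off the diagonal it is given by a convolution kernel $k$ with $|\nabla k(x)|\leq C\dist(x,\mathbb Z^N)^{-N-1}$.
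\end{itemize}

\end{document}
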